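\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Line arrangements with many triangles]{Tangents to a parabola and line arrangements with many triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1984 F\"uredi and Pal\'asti constructed, for every $n$, an arrangement of $n$ real lines with $n(n-3)/3+O(1)$ triangular cells. We improve the linear term of this bound for every $n$ in the projective plane. In the affine plane, which is the setting of the Kobon triangle problem, we improve it for every odd $n\not\equiv15 \pmod{32}$. We also show that for $n=2^tk+1$ the upper bound $n(n-2)/3$ for Kobon triangles is attained up to $O(k)$. Thus, for any $\varepsilon>0$, it is attained up to $\varepsilon n$ along a whole arithmetic progression.
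\end{abstract}

\maketitle

\section{Introduction}

Let $p_3(n)$ be the largest number of triangular cells in an arrangement of $n$ lines in the real projective plane. Let $K(n)$ be the largest number of bounded triangular cells in a simple arrangement of $n$ lines in the affine plane. The problem of finding $p_3(n)$ goes back to Gr\"unbaum \cite{Gr}. The affine question is known as the Kobon triangle problem \cite{Fu}. It is often posed without the simplicity assumption, and lower bounds for $K(n)$ apply to that version too. One has
\[
p_3(n)\le \frac{n(n-1)}3\quad(n\ge 9),\qquad K(n)\le\frac{n(n-2)}3 .
\]
The first inequality is a theorem of Roudneff \cite{Ro96}. The second one, attributed to Tamura, follows from a count of the bounded edges. For even $n$, Blanc \cite{Bl} lowered it to $n(n-5/2)/3$.

\smallskip
F\"uredi and Pal\'asti \cite{FP} used the addition law on the tangents of a curve of class three to prove that $p_3(n)$ and $K(n)$ are at least
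\begin{equation}\label{FPbound}
\frac{n(n-3)}3-O(1).
\end{equation}
To our knowledge, this has remained the best estimate for general $n$, and its linear term has been improved only along sparse sequences. These come from doubling constructions, first found for pseudolines by Harborth \cite{Ha} and Roudneff \cite{Ro86}. For straight lines, optimal affine arrangements with $n=2^tk+1$ were obtained by Forge and Ram\'irez Alfons\'in \cite{FR} for $k=1$, by Bartholdi, Blanc and Loisel \cite{BBL} for $k=3,7$, and by Parpalak and Utkin \cite{PU} for $k=9$. See also \cite{Sa} for small values of $n$ and \cite{PU2} for non-simple arrangements.

\smallskip
Our first result improves \eqref{FPbound} in the projective plane with no condition on $n$. All implied constants in this paper are absolute.

\begin{thm}\label{thmP}
For every $n\ge3$ one has
\[
p_3(n)\ge \frac{n(n-3)}3+\frac n9-O(\log n).
\]
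The arrangements can be taken simple if $n\not\equiv7\pmod 8$.
\end{thm}

In the affine plane we get an improvement in fifteen of the sixteen odd classes modulo $32$.

\begin{thm}\label{thmK}
Let $n$ be odd, $n\not\equiv15\pmod{32}$. Then
\[
K(n)\ge\frac{n(n-3)}3+cn-O(\log n),\qquad
c=\begin{cases}11/72,& n\equiv1\pmod 4,\\ 1/9,& n\equiv 3\pmod 8,\\ 1/144,& n\equiv7\pmod 8.\end{cases}
\]
\end{thm}

The upper bound corresponds to $c=1/3$. That value is approached when $n-1$ is divisible by a high power of $2$.

\begin{thm}\label{thm2adic}
Let $k\ge1$ be odd and let $t\ge1$.

\emph{(a)} For $n=2^tk+1$ one has
\[
K(n)\ge \frac{n(n-2)}3-\frac{13}{18}\,k-O(\log 2k).
\]

\emph{(b)} For $n=2^tk+2$, the numbers $K(n)$ and $p_3(n)$ fall short of $n(n-5/2)/3$ and $n(n-1)/3$ respectively by at most $\frac{10}9k+O(\log 2k)$.
\end{thm}

So for every $k$ the series $n=2^tk+1$ stays within a constant of Tamura's bound. Moreover $K(n)=n(n-2)/3-o(n)$ whenever $n\to\infty$ and $n\to1$ in the $2$-adic topology. These results do not settle the two problems: a gap of linear size remains for general $n$. In the affine plane we do not improve \eqref{FPbound} for $n\equiv15\pmod{32}$, nor for even $n\not\equiv2\pmod 8$.

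\smallskip
The proofs rest on the configuration formed by tangents of a conic and a pencil of lines, in which concurrency is an additive condition. It is dual to the example of B\"or\"oczky, see \cite{CM,GT}. Perturbing it in order to double an arrangement is the idea of \cite{FR,BBL}, where the directions of the lines are essentially fixed. The new ingredient is a flexible class of sets of directions which is stable under halving, whatever the parity of the number of lines. The recursion can then be run from any $n$, at a cost which depends on the binary digits of $n$.

\smallskip
In Section \ref{secPre} we introduce the quantity which is carried through the recursion. Section \ref{secPar} contains the doubling step, and Section \ref{secReg} the study of the sets of directions. Theorems \ref{thmK} and \ref{thm2adic} are proved in Section \ref{secKob}, and Theorem \ref{thmP} in Section \ref{secProj}.

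\section{Preliminaries on sectors and wedges}\label{secPre}

\subsection{Marked cells}
A projective arrangement is \emph{simple} if no three of its lines are concurrent. For an affine arrangement $\cA$, we denote by $\overline\cA$ the projective arrangement obtained by adding the line at infinity. We call $\cA$ simple if $\overline \cA$ is simple. The following fact is standard.

\begin{lemma}\label{edge}
In a simple projective arrangement of at least four lines, each edge is a side of at most one triangle.
\end{lemma}

\begin{proof}
Two triangles with a common side would fill one of the two regions bounded by the lines crossing that side at its ends. Any fourth line passes through this region.
\end{proof}

We identify the affine plane with $\CC$, and say that a line parallel to $e^{\pi\ii x}$ has \emph{direction} $x\in\RR/\ZZ$. Let $S$ be a set of $m\ge3$ directions. The lines through a point with these directions bound $2m$ \emph{sectors}. If $\cA$ is an arrangement of $m$ lines with set of directions $S$, each unbounded cell of $\cA$ has one of the sectors as its recession cone, and this is a bijection. A \emph{wedge} is an unbounded cell with only two sides.

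\smallskip
A \emph{colouring} is one of the two ways of colouring the sectors alternately black and white. Opposite sectors have the same colour if and only if $m$ is even. If $0\notin S$, the \emph{standard} colouring is the one in which the sector containing the positive real direction is black.

\begin{definition}
A cell of a coloured arrangement $\cA$ of $m$ lines is \emph{marked} if it is a bounded triangle or a wedge with black sector. We write $s(\cA)$ for the number of marked cells, and we call
\[
d(\cA)=\frac{m(m+1)}3-s(\cA)
\]
the \emph{defect} of $\cA$.
\end{definition}

The marked cells are triangles of $\overline\cA$, and at most $m$ of them are unbounded. So for a simple $\cA$ we have
\begin{equation}\label{basic}
p_3(m+1)\ge\frac{m(m+1)}3-d(\cA),\qquad K(m)\ge \frac{m(m-2)}3-d(\cA).
\end{equation}

\subsection{Adding and deleting a line}
In the next two lemmas, $\cA$ is a simple coloured arrangement of an odd number $m$ of lines, with set of directions $S$.

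\begin{lemma}\label{add}
Let $\theta\notin S$, and fix a colouring for $S\cup\{\theta\}$. There is a line $\Lambda$ of direction $\theta$ such that $\cA\cup\{\Lambda\}$ is simple and has a family of at least $s(\cA)-1$ marked cells with the following properties. At most $(m-1)/2$ of them are wedges, and at most $(m-1)/2$ of them have a side on $\Lambda$.
\end{lemma}

\begin{proof}
Take $\Lambda$ with all the vertices of $\cA$ strictly on one side of it. Two opposite sectors of $S$ contain the direction $\theta$. Exactly one of them is black, and we discard its cell. Of the other sectors, $m-1$ consecutive ones point towards $\Lambda$ and $m-1$ point away from it. Half of each group is black. The line $\Lambda$ cuts a bounded triangle from each wedge of the first group. It does not meet the wedges of the second group, nor the bounded cells.

The colours of the second group extend to a colouring for $S\cup\{\theta\}$. Opposite sectors have different colours for $S$ and equal colours for $S\cup\{\theta\}$. Hence the two sides on which $\Lambda$ can be placed give the two different colourings, and we choose the required one.
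\end{proof}

\begin{lemma}\label{del}
Let $m\ge5$, and let $\cA'$ be obtained by deleting a line of $\cA$. For either colouring of $\cA'$ one has $s(\cA')\ge s(\cA)-m-(m-1)/2$.
\end{lemma}

\begin{proof}
The deleted line has $m$ edges in $\overline\cA$, so it bounds at most $m$ marked cells by Lemma \ref{edge}. The other marked cells are still cells of $\cA'$. No two of the wedges among them have opposite sectors, since $m$ is odd. The white sectors of $\cA'$ form $(m-1)/2$ opposite pairs, so at most $(m-1)/2$ of these wedges become white.
\end{proof}

\section{Adding tangents to a parabola}\label{secPar}

In this section we pass from $k$ lines to $2k-1$ lines while controlling the defect.

\smallskip
For $x,y\in(0,1)$, put
\[
P(x,y)=(\cot\pi x+\ii)(\cot \pi y+\ii)=\frac{e^{\pi\ii(x+y)}}{\sin\pi x\,\sin\pi y}.
\]
The points $P(x,x)=X+\ii Y$ form the parabola $Y^2=4(X+1)$, whose focus is $0$. For fixed $x$, the points $P(x,y)$ run through the tangent of direction $x$. The map $P$ is a homeomorphism from $\{0<x\le y<1\}$ onto the closed exterior of the parabola, because $\cot\pi x$ and $\cot\pi y$ are the roots of $z^2-Yz+X+1$.

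\smallskip
Fix a real number $o\ge0$, viewed as a point inside the parabola. Until Section \ref{secProj} we only use $o=0$. Let
\[
A(x,y)=\tfrac1\pi\arg\big(P(x,y)-o\big)\in(0,2).
\]
This function is strictly increasing in each variable. It extends continuously to $[0,1]^2$, with value $x+y$ on the boundary. If $o=0$, then $A(x,y)=x+y$ everywhere.

\begin{definition}
A \emph{frame} of size $k$ is a strictly increasing map $H:\ZZ\to\RR$ with $H(0)=0$ and $H(s+2k)=H(s)+1$. We put $F_i=H(2i)$ and $G_i=H(2i-1)$. A pair of integers $(i,j)$ with $0\le i,j\le k$ is \emph{good} if
\[
G_{i+j}<A(F_i,F_j)<G_{i+j+1},
\]
and \emph{bad} otherwise.
\end{definition}

Pairs with an entry equal to $0$ or $k$ are always good. We write $T_i$ for the tangent of direction $F_i$, where $1\le i\le k-1$.

\begin{proposition}\label{double}
Let $H$ be a frame of size $k\ge3$ with $\beta$ bad pairs. Let $\cB$ be a simple arrangement with directions $G_1,\dots,G_k$. For small $\varepsilon>0$, and after a small translation of $\cB$,
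\[
\cA=(o+\varepsilon\cB)\cup\{T_1,\dots,T_{k-1}\}
\]
is a simple arrangement with directions $H(1),\dots,H(2k-1)$. For the standard colourings,
\[
d(\cA)\le d(\cB)+10\beta .
\]
\end{proposition}

\begin{proof}
Since $(2k-1)2k/3=k(k+1)/3+k(k-1)$, we have to find $s(\cB)+k(k-1)-10\beta$ marked cells. When $\varepsilon\to0$, the lines of $o+\varepsilon\cB$ tend to a pencil through $o$. It consists of the rays of arguments $\pi G_c$, $1\le c\le 2k$. We give the number $c$ to the sector between $\pi G_c$ and $\pi G_{c+1}$. The black sectors of $\cB$ are the even ones.

\smallskip
$\bullet$ \emph{Corner cells.} In the coordinates $(x,y)$, the line $T_i$ is $\{x=F_i\}\cup\{y=F_i\}$, and the rays are the level curves $A=G_c$. Consider the $\binom k2$ rectangles
\[
Q_{ij}=[F_i,F_{i+1}]\times[F_j,F_{j+1}],\qquad 0\le i<j\le k-1 .
\]
Suppose that the four corners of $Q_{ij}$ give good pairs. Then the lower left corner lies in sector $i+j$, the upper right one in sector $i+j+2$, and the other two in sector $i+j+1$. By monotonicity of $A$, exactly two rays meet $Q_{ij}$. One cuts off the lower left corner and the other cuts off the upper right corner. This gives two triangles of the projective plane, which we call corner cells. Their closures meet no further line, so they persist for small $\varepsilon$.

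A corner cell is bounded unless it has a side on $x=0$ or on $y=1$. In these cases it is a wedge, and the arguments of its sector fill an interval
\[
(\pi F_l,\pi G_{l+1})\quad\text{or}\quad(\pi G_l+\pi,\pi F_l+\pi),\qquad 1\le l\le k-1.
\]
Counting from the positive real direction, one sees that these sectors of $\cA$ are black. A bad pair affects at most four rectangles. So we get at least $k(k-1)-8\beta$ marked cells.

\smallskip
$\bullet$ \emph{Cells coming from $\cB$.} The bounded triangles of $o+\varepsilon\cB$ lie inside the parabola, so they are cells of $\cA$. The closed sector $0$ meets no $T_i$, even at infinity. So a wedge of $\cB$ with sector $0$ remains a black wedge of $\cA$.

Now take a wedge of $\cB$ with sector $2i$, where $1\le i\le k-1$. Suppose that $(i-1,i)$ and $(i,i+1)$ are good. Let $\Omega$ be the cell of the arrangement $\{T_1,\dots,T_{k-1}\}$ which contains $o$. Its side on $T_i$ consists of the points $P(F_i,y)$ with $F_{i-1}<y<F_{i+1}$, and
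\[
A(F_i,F_{i-1})<G_{2i}<G_{2i+1}<A(F_i,F_{i+1}).
\]
Thus both rays bounding the sector meet the interior of that side. Since $\Omega$ is convex, $T_i$ cuts from the sector a triangle whose closure meets no other $T_j$. For small $\varepsilon$ it therefore cuts a triangular cell from the wedge. A bad pair affects at most two values of $i$. So we get at least $s(\cB)-2\beta$ further marked cells, all contained in $\Omega$.

\smallskip
No three tangents are concurrent, so a small general translation of $\cB$ makes $\cA$ simple. It destroys none of the cells found above.
\end{proof}

Arithmetic progressions give frames without bad pairs. For $\gamma>0$, put
\[
S(m,\gamma)=\Big\{\frac{s-1+\gamma/2}{m-1+\gamma}\ :\ 1\le s\le m\Big\}.
\]
On the circle $\RR/\ZZ$ this set has $m-1$ equal gaps, and one gap around $0$ which is $\gamma$ times as long.

\begin{corollary}\label{iterate}
Let $t\ge1$ and $0<\gamma<2^{2-t}$. Let $\cB$ be a simple arrangement with directions $S(m,\gamma)$. Applying Proposition \ref{double} $t$ times gives a simple arrangement $\cA$ with directions $S(2^t(m-1)+1,2^t\gamma)$, such that $d(\cA)\le d(\cB)$ for the standard colourings.
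\end{corollary}

\begin{proof}
It is enough to treat $t=1$, so that $0<\gamma<2$. The set $S(2m-1,2\gamma)\cup\{0\}$ defines a frame of size $m$, with
\[
G_c=\frac{c-1+\gamma/2}{m-1+\gamma}\quad(1\le c\le m),\qquad
F_i=\frac{i-1/2+\gamma/2}{m-1+\gamma}\quad(1\le i\le m-1).
\]
Let $1\le i,j\le m-1$ and $c=i+j$. If $c<m$, the pair is good because
\[
c-1+\gamma/2<c-1+\gamma<c+\gamma/2 .
\]
If $c=m$, it is good because $F_i+F_j=1$. The case $c>m$ follows from the symmetry $x\mapsto 1-x$. Hence $\beta=0$.
\end{proof}

\section{Sets of directions which are stable under halving}\label{secReg}

We now run the construction backwards. We start from a prescribed set of directions and complete it to a frame by inserting at most two points. Each insertion disturbs the arithmetic progression. It turns out that two disturbances at opposite places of the circle do no more harm than one.

\begin{definition}
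A set $S\subset\RR/\ZZ$ of $m\ge100$ directions is \emph{regular} if its gaps, numbered in cyclic order by $s\in\ZZ/m\ZZ$ from a suitable starting point, have lengths $\alpha(1-e_s)$, where $\alpha>0$, $e_s\ge0$, and the following holds:

$\bullet$ $e_s=0$ outside the two windows $|s|\le10$ and $|s-m/2|\le10$;

$\bullet$ the sums $a$ and $b$ of the $e_s$ over the first and the second window satisfy $b\le a<1$.

All sets of fewer than $100$ directions are also called regular.
\end{definition}

We call $e_s$ the \emph{shortfall} of the gap. The set $S(m,\gamma)$ is regular for $0<\gamma\le1$, with $a=1-\gamma$ and $b=0$.

\begin{proposition}\label{halve}
Let $S$ be a regular set of $2k-r\ge100$ directions, where $r\in\{0,1,2\}$. After a rotation of $S$, there is a frame $H$ of size $k$ such that:

\emph{(i)} $S$ is obtained from $\{H(0),\dots,H(2k-1)\}$ by removing $r$ points, one of which is $H(0)$ if $r\ge1$;

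\emph{(ii)} the set $\{G_1,\dots,G_k\}$ is regular;

\emph{(iii)} $H$ has $O(1)$ bad pairs for $o=0$.
\end{proposition}

\begin{proof}
By inserting a point, one can split a gap of shortfall $e$ into two gaps with any shortfalls $e',e''<1$ such that $e'+e''=1+e$. Both are then positive.

If $r=0$, we take the left end of gap $0$ as the origin. If $r\ge1$, let $L$ and $R$ be the total shortfalls of the first window to the left and to the right of gap $0$, so that $L+e_0+R=a$. We split gap $0$ into a left and a right part with
\[
e'=\frac{1+a}2-L,\qquad e''=\frac{1+a}2-R,
\]
and take the new point as the origin. If $r=2$, we also split one gap of the second window in any way. This defines a frame satisfying (i).

Let $a^-$ and $a^+$ be the new total shortfalls of the first window to the left and to the right of the origin. Let $b'$ be the new total shortfall of the second window. In all three cases,
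\begin{equation}\label{ab}
0\le a^\pm<1,\qquad 0\le b'\le a^-+a^+ .
\end{equation}
The gap $[H(s),H(s+1)]$ has shortfall zero unless $s$ is within $13$ of $k\ZZ$.

\smallskip
The gap $[G_c,G_{c+1}]$ is a union of two gaps of $H$. Its shortfall relative to $2\alpha$ is the mean of their shortfalls. It vanishes unless $c$ is within $7$ of $\frac k2\ZZ$. The sums over the two windows are $(a^-+a^+)/2$ and $b'/2$. So (ii) follows from \eqref{ab}.

\smallskip
For (iii), write $H(s)=\alpha(s-J(s))$. The function $J$ is non-decreasing. It has a constant value $J_q$ on each interval $I_q=[qk+15,(q+1)k-15]$, and
\[
J_{-1}=-a^-,\qquad J_0=a^+,\qquad J_{q+2}=J_q+a^-+a^++b'.
\]
It follows that
\[
J_p+J_q-J_{p+q}=\begin{cases}b'-a^-,& p,q\text{ odd},\\ a^+,&\text{otherwise},\end{cases}
\]
\[
J_p+J_q-J_{p+q+1}=\begin{cases}a^+-b',& p,q\text{ even},\\ -a^-,&\text{otherwise}.\end{cases}
\]
By \eqref{ab}, all these numbers lie in $[-a^-,a^+]\subset(-1,1)$.

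Put $u=2i$ and $v=2j$. The pair $(i,j)$ is good as soon as
\begin{equation}\label{Jineq}
|J(u)+J(v)-J(w)|<1\qquad\text{for } w=u+v\pm1 .
\end{equation}
If $u\in I_p$, $v\in I_q$ and $w\in I_l$, then $l$ is $p+q$ or $p+q+1$, and \eqref{Jineq} holds by the formulas above.

Suppose more generally that at most one of $u,v,u+v$ is within $50$ of $k\ZZ$. If $u$ is within $15$ of $qk$, move it to $qk-15$ and to $qk+15$, and move $w$ by the same amounts. This does not change $J(w)$, and $J(u)$ lies between the two new values. So \eqref{Jineq} follows from the previous case. The same argument applies to $v$. If $w$ is within $15$ of $qk$, move $w$ to $qk\pm15$ and move $u$ along with it.

Only $O(1)$ pairs $(i,j)$ have two of $u,v,u+v$ within $50$ of $k\ZZ$. This proves (iii).
\end{proof}

Let $\delta(m)$ be the least number with the following property: for every regular set $S$ of $m$ directions and each of its two colourings, there is a simple arrangement with directions $S$ and defect at most $\delta(m)$.

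\begin{proposition}\label{rec}
For $k\ge3$ there holds
\begin{align}
\delta(2k-1)&\le\delta(k)+O(1),\label{r1}\\
\delta(2k)&\le\delta(k)+\tfrac43k+O(1),\label{r0}\\
\delta(2k-2)&\le\delta(k)+\tfrac53k+O(1).\label{r2}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $k$ is large. Let $S$ be a coloured regular set of $2k-r$ directions, and let $H$ be given by Proposition \ref{halve}. By (ii), (iii) and Proposition \ref{double}, there is a simple arrangement $\cA$ with directions $H(1),\dots,H(2k-1)$ such that, for the standard colouring,
\[
s(\cA)\ge \frac{(2k-1)2k}3-\delta(k)-O(1).
\]
If $r=1$, one of $\cA$ and $-\cA$ has the required colouring, since a half-turn exchanges the colours. This gives \eqref{r1}.

If $r=0$, we add a line of direction $H(0)$ by Lemma \ref{add}. The number of marked cells drops by at most $1$, while $m(m+1)/3$ increases by $4k/3$. This gives \eqref{r0}.

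If $r=2$, we delete the line whose direction is not in $S$. By Lemma \ref{del} we lose at most $3k$ marked cells, while $m(m+1)/3$ decreases by $(4k-2)/3$. This gives \eqref{r2}.
\end{proof}

\begin{corollary}\label{values}
One has $\delta(m)\le\lambda m+O(\log m)$, where
\[
\lambda=\begin{cases}5/9,& m\text{ odd},\\ 17/18,& m\equiv2\pmod4,\\ 35/36,& m\equiv0\pmod 8,\\ 10/9,& m\equiv 4\pmod 8.\end{cases}
\]
\end{corollary}

\begin{proof}
We first show by induction that one can take $5/9$ for odd $m$ and $10/9$ for even $m$. For odd $m$ use \eqref{r1}. For $m\equiv2\pmod4$ use \eqref{r0}, in which $k$ is odd. This gives $\frac12(\frac59+\frac43)=\frac{17}{18}$. For $m\equiv0\pmod 4$ use \eqref{r2}, in which $k$ is again odd. This gives $\frac12(\frac59+\frac53)=\frac{10}9$. There are $O(\log m)$ steps, each with a bounded error.

By \eqref{r1}, one can then take $5/18$ for $m\equiv1\pmod4$. For $m\equiv0\pmod8$ we have $k\equiv1\pmod4$ in \eqref{r2}, which gives $\frac12(\frac5{18}+\frac53)=\frac{35}{36}$.
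\end{proof}

\section{Kobon triangles}\label{secKob}

The estimate \eqref{basic} for $K(m)$ can be improved by sending to infinity a line which bounds few triangles.

\begin{proposition}\label{kobon}
Let $n=2^tk+1$, with $t\ge1$ and $k\ge5$ odd. Then
\[
K(n)\ge\frac{n(n-2)}3-\frac k6-\delta\Big(\frac{k+1}2\Big)-O(1).
\]
\end{proposition}

\begin{proof}
Put $\gamma=2^{-t}$ and $\delta=\delta(\frac{k+1}2)$. The set $S(\frac{k+1}2,\frac{1+\gamma}2)$ is regular. By Corollary \ref{iterate}, there is a simple arrangement with directions $S(k,1+\gamma)$ and defect at most $\delta$. Up to a rotation, $S(k,1+\gamma)$ is $S(k+1,\gamma)$ without its last element.

We add a line $\Lambda$ in that direction by Lemma \ref{add}. This gives an arrangement $\cB$ with directions $S(k+1,\gamma)$, and a family of at least
\[
\frac{k(k+1)}3-\delta-1=\frac{(k+1)(k+2)}3-\frac{2k}3-\delta-O(1)
\]
cells which are marked for the standard colouring. At most $(k-1)/2$ of them have a side on $\Lambda$.

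Now apply Corollary \ref{iterate} to $\cB$, to get an arrangement $\cA$ of $n$ lines. There are no bad pairs. So at each step, by the proof of Proposition \ref{double}, the bounded triangles of the family are kept, each of its wedges yields one marked cell, and the corner cells can be added to it. We end with a family of at least
\[
\frac{n(n+1)}3-\frac{2k}3-\delta-O(1)
\]
triangles of $\overline\cA$.

The line $\Lambda$ has $n$ edges in $\overline\cA$. Among them, $k-1$ are its bounded edges in the shrunken copy of $\cB$. A member of the final family with one of these edges as a side is a bounded triangle of the initial family. By Lemma \ref{edge}, the number of members with a side on $\Lambda$ is therefore at most
\[
\frac{k-1}2+n-(k-1)=n-\frac{k-1}2 .
\]
The closures of the other members are disjoint from $\Lambda$, since $\overline\cA$ is simple. Sending $\Lambda$ to infinity, we get a simple affine arrangement of $n$ lines with the stated number of bounded triangles.
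\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2adic}]
Let $k\ge5$. By Corollary \ref{values}, $\delta(\frac{k+1}2)\le\frac59k+O(\log k)$. Part (a) follows from Proposition \ref{kobon}, as $\frac16+\frac59=\frac{13}{18}$.

For (b), we apply Corollary \ref{iterate} to the regular set $S(k+1,2^{-t})$. It gives a simple arrangement $\cA$ of $n-1$ lines with
\[
d(\cA)\le\delta(k+1)\le\tfrac{10}9k+O(\log k).
\]
The bound for $p_3(n)$ is then \eqref{basic}. Adding a line by Lemma \ref{add}, we get $n$ lines with at least
\[
s(\cA)-\frac n2=\frac{n(n-5/2)}3-d(\cA)
\]
bounded triangles.

For $k=1,3$ we may assume $t\ge3$. We start Corollary \ref{iterate} from any simple arrangement with directions $S(4k+1,2^{-t})$. Its defect is $O(1)$, and we conclude by \eqref{basic} and Lemma \ref{add}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}]
If $n\equiv1\pmod4$, then $k\le n/4$ in Theorem \ref{thm2adic}(a). This gives $c=\frac13-\frac{13}{72}=\frac{11}{72}$.

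If $n=4m-1$, Proposition \ref{kobon} with $t=1$ reads
\[
K(n)\ge\frac{n(n-3)}3+\frac n4-\delta(m)-O(1).
\]
So one can take $c=(1-\lambda)/4$, with $\lambda$ as in Corollary \ref{values}. For $n\equiv3\pmod8$ the number $m$ is odd, and $c=\frac19$. In the remaining cases $m\not\equiv4\pmod8$, so that $\lambda\le\frac{35}{36}$ and $c\ge\frac1{144}$.
\end{proof}

\section{The projective plane}\label{secProj}

One more construction is needed for $n\equiv3\pmod 4$. It uses the classical fact that perpendicular tangents of a parabola meet on the directrix.

\begin{proposition}\label{directrix}
Let $n=2k+1$ with $k\ge5$ odd. Then
\[
p_3(n)\ge\frac{n(n-1)}3-\frac k3-\delta(k)-O(1).
\]
\end{proposition}

\begin{proof}
Put $F_i=(i-\frac12)/(k-1)$ for $1\le i\le k-1$, and let $G_1<\dots<G_k$ be the elements of $S(k,\gamma)$. As $\gamma\to0$, we have $G_c\to(c-1)/(k-1)$. So these numbers define a frame when $\gamma$ is small.

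We claim that it has no bad pair if one first takes $o>0$ small, and then $\gamma$ small. Let $1\le i,j\le k-1$ and $c=i+j$, so that $F_i+F_j=(c-1)/(k-1)$. If $c<k$, the point $P(F_i,F_j)$ is in the upper half-plane, and moving $o$ to the right increases its argument. Hence
\[
\frac{c-1}{k-1}<A(F_i,F_j)<\frac c{k-1}
\]
for small $o>0$, and the pair is good for small $\gamma$. If $c=k$, then $A(F_i,F_j)=1$ and the pair is good. The case $c>k$ follows by reflection in the real axis.

The set $S(k,\gamma)$ is regular. So Proposition \ref{double} gives an arrangement $\overline\cA$ of $2k$ lines with at least $(2k-1)2k/3-\delta(k)$ triangles, which include all the corner cells. We add the directrix $X=-2$. In the coordinates $(x,y)$ it is the segment $y=x+\frac12$.

Let $h=(k-1)/2$. Then $F_{i+h}=F_i+\frac12$ for $1\le i\le h$. So for $1\le i\le h-1$ the directrix joins the lower left and upper right corners of $Q_{i,i+h}$. It cuts each of the two corner cells of this rectangle into two triangles. The only other rectangles which it enters are $Q_{0,h}$ and $Q_{h,k-1}$. We therefore gain $k-O(1)$ triangles. It remains to note that $(2k-1)2k/3=n(n-1)/3-4k/3$.
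\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
We distinguish three cases.

$\bullet$ Case $n$ even. By \eqref{basic} and Corollary \ref{values}, there is a simple arrangement with at least
\[
\frac{n(n-1)}3-\frac59n-O(\log n)=\frac{n(n-3)}3+\frac n9-O(\log n)
\]
triangles.

$\bullet$ Case $n\equiv1\pmod 4$ or $n\equiv3\pmod8$. The arrangements of Theorem \ref{thmK} are simple, and $c\ge\frac19$.

$\bullet$ Case $n\equiv7\pmod8$. Proposition \ref{directrix} and Corollary \ref{values} give
\[
p_3(n)\ge\frac{n(n-1)}3-\frac49n-O(\log n),
\]
which is stronger than required.
\end{proof}

\end{document}
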